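\documentclass[twocolumn,amsmath,amssymb,prd,nofootinbib]{revtex4-1}

\begin{document}

\title{Number of horizons of Lovelock black holes with an arbitrary nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the number of horizons of static, electrically charged black holes in Lovelock gravity can be bounded without knowing the Lagrangian of the nonlinear electrodynamics. The dimension $D$, the couplings, the cosmological constant $\Lambda$ and the horizon curvature are arbitrary. The electrodynamics must have positive energy and a monotonic, single-branched electrostatic field. On the branch connected with General Relativity, three polynomial inequalities involving only the gravitational couplings decide between two alternatives. Either the number of horizons is unbounded, or it is at most $N+2$, with $N$ the Lovelock order, and this value is attained for every odd $N$. In spherical symmetry every Lovelock theory with $D\leq 7$ has at most two horizons (three if $\Lambda>0$), and we classify its black holes. Unbounded theories exist in every $D\geq 8$, and in every $D\geq 7$ for hyperbolic horizons. In an eight-dimensional example the Maxwell field gives at most two horizons, while polynomial Lagrangians with positive coefficients give arbitrarily many. Finally, we prove that a second inner horizon always comes with a gradient instability of the tensor perturbations.
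\end{abstract}

\maketitle

\section{Introduction}\label{sec:I}

Higher powers of the curvature are expected in any effective description of gravity at short distances. Among the resulting theories, those of Lovelock \cite{Lovelock} are singled out by their second-order field equations. In $D=n+2\geq4$ dimensions their Lagrangian is
\begin{equation}
L=\sum_{0\leq j\leq (n+1)/2}c_jL_j ,\label{lov}
\end{equation}
where the $L_j$ are the dimensionally continued Euler densities. Here $L_0=1$, $L_1=R$ and $L_2$ is the Gauss-Bonnet (GB) term, with $c_0=-2\Lambda$ and $c_1=1$. The static solutions follow from an algebraic equation \cite{BD,Wheeler}, and their horizons have been studied in detail in vacuum and with a Maxwell field \cite{Wiltshire,CE}. In particular, suitable couplings are known to produce more than two horizons \cite{CE}.

The Maxwell Lagrangian is also expected to receive corrections, as in the Born-Infeld \cite{BI} and Euler-Heisenberg \cite{EH} models of nonlinear electrodynamics (NED). Since the strong-field Lagrangian is unknown, one would like results that do not depend on it. In General Relativity (GR) such results were obtained for a large class of \emph{admissible} models in Refs.~\cite{DR}. Rubiera-Garcia \cite{RG} extended them to GB gravity with spherical horizons. By a graphical method he found at most two horizons for $\Lambda\leq0$, and he described configurations with up to three for $\Lambda>0$.

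Later work has clarified the situation in GR. The strong energy condition allows at most one nondegenerate inner horizon in a static black hole with compact horizon \cite{YCL}. Asymptotically flat black holes of causal four-dimensional NED have at most two horizons \cite{HHK,RT}, whereas unrestricted Lagrangians can give many \cite{Gao}. For Lovelock gravity, Ye and Yang \cite{YY} recently proved that there is at most one nondegenerate inner horizon if the Wald entropies are positive and a Ricci-like tensor obeys a timelike convergence condition. Their theorem needs no spherical symmetry. As they point out, however, its hypothesis is not simply a condition on the matter, and so it has to be checked on each solution. This leaves open which Lovelock theories have a bound on the number of horizons.

In this paper we answer that question for admissible NED, in every Lovelock theory and for spherical, flat and hyperbolic horizons. Our main result is that \emph{the number of horizons is unbounded if and only if the three inequalities (\ref{crit}), which contain only the gravitational couplings, hold at some radius, and that otherwise it is at most $N+2$}. Here $N$ is the highest order $j\leq n/2$ present in (\ref{lov}). We then show that the bounds of Ref.~\cite{RG} extend to all Lovelock theories with $D\leq7$, and that no bound of any size extends to all theories in any $D\geq8$. We also show that a second inner horizon forces the tensor gravitons to have a negative squared velocity inside the black hole.

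As an illustration we discuss a cubic theory in $D=8$. Its asymptotically flat black holes can have arbitrarily many horizons, all with positive entropy, while the matter satisfies the dominant and strong energy conditions.

\section{Reduction of the field equations}\label{sec:II}

We take the action
\begin{equation}
S=\int d^Dx\sqrt{-g}\left[\frac{L}{2\kappa^2}+\varphi(X)\right],
\end{equation}
with $X=-\frac12F_{\mu\nu}F^{\mu\nu}$, in units where $2\kappa^2=n$. For a radial electric field $E(r)$ one has $X=E^2$. The energy density and the pressures are
\begin{equation}
\rho=-p_r=2X\varphi_X-\varphi,\qquad p_\perp=\varphi .\label{stress}
\end{equation}
Primes denote $d/dr$, and other derivatives are written as subscripts.

Because $\rho+p_r=0$, the static line element can be taken as
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}{f}+r^2d\Sigma_k^2,\qquad f=k-r^2\psi ,\label{metric}
\end{equation}
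where $d\Sigma_k^2$ has dimension $n$ and constant curvature $k=0,\pm1$. The gravitational equations reduce to \cite{Wheeler,CE,Tak}
\begin{equation}
\left[r^{n+1}h(\psi)\right]'=r^n\rho\equiv w,\qquad h(\psi)=\sum_ja_j\psi^j ,\label{eom}
\end{equation}
where $a_0=-2\Lambda/[n(n+1)]$, $a_1=1$, and $a_j=c_j\prod_{i=1}^{2j-2}(n-i)$ for $j\geq2$. Integrating,
\begin{equation}
h(\psi)=y(r)\equiv\frac{m-\varepsilon_{ex}(r)}{r^{n+1}},\qquad
\varepsilon_{ex}=\int_r^\infty w\,dr .\label{sol}
\end{equation}
Up to normalization, $m$ is the mass and $\varepsilon=\varepsilon_{ex}(0)\leq\infty$ is the electromagnetic energy.

As in Ref.~\cite{RG}, we work on the branch connected with GR. This is the largest interval $J=(\psi_-,\psi_+)$ containing $0$ on which $h_\psi>0$. We assume that it contains a vacuum, that is, a zero of $h$. By a \emph{solution} we mean $\psi=h^{-1}(y)\in J$ on a maximal interval of radii where $y\in h(J)$. A finite, nonzero end of this interval is a branch point, and generically a curvature singularity.

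Horizons are zeros of $f$, so they lie in the interval $I=(r_*,\infty)$ of radii with $k/r^2\in J$. Define
\begin{equation}
M(r)=r^{n+1}h(k/r^2)+\varepsilon_{ex}(r).
\end{equation}
At any $r\in I$ where the solution exists, Eq.~(\ref{sol}) gives
\begin{equation}
M-m=r^{n-1}f\int_0^1h_\psi\!\left(\psi+sf/r^2\right)ds .
\end{equation}
The integral is positive. Hence $f$ and $M-m$ have the same sign and the same zeros, with the same multiplicities. All upper bounds below count horizons with multiplicity.

It will be useful to regard functions of $r$ as functions of the area variable $u=r^n$. We have
\begin{equation}
M'=v-w,\qquad v=\sum_{j=0}^Nb_jk^jr^{n-2j},\label{Mprime}
\end{equation}
with $b_j=(n+1-2j)a_j$. The function $v$ depends only on the gravitational theory and $w$ only on the matter. For odd $D$ the top coupling $a_{(n+1)/2}$ does not appear in $v$.

\section{The models and their electrostatic fields}\label{sec:III}

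Let $\varphi$ be smooth for $0<E<E_m\leq\infty$, with $\varphi\to0$ as $E\to0$. In terms of the displacement $\Pi=d\varphi/dE=2E\varphi_X$, the Gauss law for a charge $q>0$ reads
\begin{equation}
\Pi=q/u .
\end{equation}
We call the model \emph{admissible} if $\Pi$ maps $(0,E_m)$ onto $(0,\infty)$ with $d\Pi/dE>0$, and if $E(r)$ is integrable at infinity. The field is then single-branched and defined at all radii, with $E'<0$. This is the form in which we use the admissibility conditions of Refs.~\cite{DR,RG}. We do not require $\varepsilon$ to be finite.

The energy density is the Legendre transform $\rho=H(\Pi)=\Pi E-\varphi$. It satisfies $H(0)=0$, $H_\Pi=E>0$ and $H_{\Pi\Pi}>0$. From $w=uH(q/u)$ we get $w_u=-\varphi$ and $w_{uu}=q^2H_{\Pi\Pi}/u^3$. Therefore
\begin{equation}
w>0,\qquad w_u<0,\qquad w_{uu}>0,\label{adm}
\end{equation}
and
\begin{equation}
w-uw_u=qE .\label{wE}
\end{equation}
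In particular $w<qE$, so the integral in (\ref{sol}) converges. The horizon counts of Refs.~\cite{RG,HHK,RT} rest on the first two inequalities in (\ref{adm}). We shall need the third as well.

On a compact interval there is no further restriction on $w$. To see this we reconstruct the Lagrangian from the energy density, as is often done for regular black holes \cite{Bronnikov}. Let $w$ be smooth and satisfy (\ref{adm}) on $[u_1,u_2]$, with $u_1>0$. Extend $w_{uu}$ to a positive smooth function $\omega$ on $[0,\infty)$ that equals $q^2/u^3$ at large $u$. Choose $\omega$ and $q$ so small beyond $u_2$ that
\begin{equation}
\int_{u_2}^\infty\!\omega\,du<-w_u(u_2),\quad
\int_{u_2}^\infty\!(u-u_2)\,\omega\,du<w(u_2).
\end{equation}
Adding to $\omega$ a nonnegative bump in $(u_2,\infty)$, with the appropriate weight and center, turns both inequalities into equalities.

Then $\int_u^\infty(s-u)\omega(s)ds$ extends $w$ to all $u$. The extension satisfies (\ref{adm}), is bounded, and equals $q^2/(2u)$ at large $u$. The function $H(\Pi)=(\Pi/q)\,w(q/\Pi)$ has $H_{\Pi\Pi}>0$ and equals $\Pi^2/2$ for small $\Pi$. Its Legendre transform is the required $\varphi$. Thus \emph{every smooth function satisfying (\ref{adm}) on a compact interval comes from an admissible model with finite energy and a Maxwell weak-field limit}.

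\section{Lovelock-NED black holes}\label{sec:IV}

We first need to know when a solution extends to infinity. Define
\begin{equation}
U=-r^{n+2}y',\qquad T_0=r^{n-1}h_\psi(k/r^2).
\end{equation}
Since $U=(n+1)(m-\varepsilon_{ex})-rw$, Eq.~(\ref{wE}) gives
\begin{equation}
U'=nqE>0 .\label{Uprime}
\end{equation}
Differentiating $y=h(k/r^2)-(M-m)/r^{n+1}$ gives
\begin{equation}
U=2kT_0+rM'-(n+1)(M-m).\label{UM}
\end{equation}
By (\ref{Uprime}), $y'$ changes sign at most once, from positive to negative. Moreover $y\to0\in h(J)$ at infinity. This has two consequences.
\begin{itemize}
\item[(a)] For $r\geq r_0$ one has $y(r)\geq\min\{y(r_0),0\}$. A solution followed outwards can therefore end only at $\psi_+$.
\item[(b)] If a solution exists at $r_0$ and $U(r_0)>0$, then $y$ decreases to zero beyond $r_0$, and the solution reaches infinity.
\end{itemize}

Now fix $D$, $k$ and the couplings $a_j$. Let $\mathcal N$ be the supremum of the number of horizons of a solution, taken over all admissible models, charges and masses. Its behavior depends on whether $v$ can imitate $w$, that is, on whether
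\begin{equation}
v>0,\quad v_u<0,\quad v_{uu}>0\quad\text{at some }r\in I.\label{crit}
\end{equation}
With $x=k/r^2$, these inequalities read
\begin{gather}
\sum_jb_jx^j>0,\qquad\sum_j(n-2j)b_jx^j<0,\nonumber\\
\sum_jj(n-2j)b_jx^j<0 .\label{poly}
\end{gather}

\subsection{Theories with arbitrarily many horizons}\label{sec:unb}

Suppose that (\ref{crit}) holds. The inequalities are then valid on some interval $[r_1,r_2]\subset I$. Let $\chi(r)$ be any smooth function on this interval and put
\begin{equation}
w=v-\eta\chi' .
\end{equation}
For small $\eta>0$ this satisfies (\ref{adm}), so by Sec.~\ref{sec:III} it comes from an admissible model. Since $M'=\eta\chi'$, we can choose $m$ so that $M-m=\eta\chi$ on $[r_1,r_2]$. There $y=h(k/r^2)-\eta\chi/r^{n+1}$, which lies in $h(J)$ for small $\eta$. The solution thus exists on $[r_1,r_2]$, and its horizons in that interval are the zeros of $\chi$.

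Every closed set is the zero set of a smooth function. Hence \emph{if (\ref{crit}) holds then $\mathcal N=\infty$, and any closed subset of $[r_1,r_2]$ is the set of horizons in that interval for some admissible finite-energy model}.

For $k=1$, Eq.~(\ref{UM}) gives $U(r_2)=2T_0(r_2)+O(\eta)>0$, so these solutions reach infinity by (b). For $k=-1$ they do so by (a) whenever $\psi_+=\infty$.

\subsection{Theories with a bounded number of horizons}\label{sec:b}

Suppose now that (\ref{crit}) fails. Since $w>0$, the function $M'=v-w$ can vanish only where $v>0$. Let the set $\{r\in I:v>0\}$ consist of $c$ intervals, and consider one of them.

At a critical point of $v-w$ in this interval we have $v_u=w_u<0$. The failure of (\ref{crit}) then forces $v_{uu}\leq0$, and so $(v-w)_{uu}<0$. Every critical point is thus a nondegenerate maximum, and there is at most one. By Rolle's theorem, $M'$ has at most two zeros in the interval.

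If the interval is unbounded, then $v_u\geq0$ throughout it. Otherwise $v$ would remain decreasing and concave in $u$ from some point on, and would reach zero. In this case $(v-w)_u>0$, and $M'$ has at most one zero in the interval. Set $\sigma=1$ if there is an unbounded interval and $\sigma=0$ if not. A second use of Rolle's theorem gives
\begin{equation}
\mathcal N\leq2c+1-\sigma .\label{count}
\end{equation}

All finite ends of the $c$ intervals, except possibly the innermost one, correspond to roots of the polynomial $\sum_jb_jx^j$, which has degree $N$. An end shared by two intervals is a multiple root. Hence $2c-1-\sigma\leq N$, and \emph{if (\ref{crit}) fails then}
\begin{equation}
\mathcal N\leq N+2 .\label{bound}
\end{equation}

This bound is attained for every odd $N$. Let $h_0$ be a polynomial of degree $N$ with $N$ simple positive roots and linear coefficient $1$. Its leading coefficient is then positive. Take $k=1$, an odd $n>2N$, and
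\begin{equation}
h=h_0+A\psi^{(n+1)/2},
\end{equation}
with $A$ so large that $h_\psi>0$ on $[0,\infty)$. The coefficients $b_j$ do not depend on $A$.

Suppose that (\ref{poly}) held at points $x_n>0$ for arbitrarily large $n$. The second inequality bounds the $x_n$, so they have a limit point $x$. Since $b_j/n\to a_j$, the first two inequalities give $h_0(x)=0$. Together they also imply $\sum_jjb_jx_n^j>0$, and hence $x\,dh_0/dx\geq0$. The third gives $x\,dh_0/dx\leq0$. This is impossible at a simple positive root, so (\ref{crit}) fails for large $n$.

For the Maxwell field, $\varphi=X/2$, this theory has
\begin{equation}
M-m=r^{n+1}h_0(r^{-2})-(m-A)+\frac{q^2}{2(n-1)r^{n-1}} .
\end{equation}
The first term changes sign $N$ times and tends to zero from above as $r\to0$. A small $m-A>0$ adds one sign change, and a sufficiently small $q$ then adds another. By (a), all $N+2$ zeros are horizons of a single solution.

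\subsection{Dependence on the dimension}\label{sec:dim}

Comparing coefficients, one finds
\begin{equation}
n(v-uv_u)=2kT_0'=2\sum_{j=1}^Njb_jk^jr^{n-2j}.\label{vT}
\end{equation}
Differentiation shows that $v_{uu}$ has the sign of $-kT_0''$. The inequalities (\ref{crit}) are therefore equivalent to
\begin{equation}
0<nv<2kT_0',\qquad kT_0''<0 .\label{critT}
\end{equation}
Equations (\ref{wE}) and (\ref{vT}) also give
\begin{equation}
r^{n+1}\left(M'/r^n\right)'=Y\equiv nqE-2kT_0' ,\label{Y}
\end{equation}
in which $\Lambda$ has dropped out. We treat the values of $k$ in turn and collect the results in Table~\ref{tab:I}.

\subsubsection{$k=1$}

Assume the following sign condition:
\begin{center}
(S) in $a_1,\dots,a_N$ no positive entry\\ comes after a negative one.
\end{center}
It holds whenever $N\leq2$, and thus for \emph{every} Lovelock theory with $D\leq7$ and for GB gravity in any dimension. It also holds at any order if $a_j\geq0$ for $j\geq2$.

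Let $a_{j_0}$ be the last positive entry in the list. Then
\begin{equation}
rT_0''-(n-2j_0)T_0'=2\sum_{j=1}^Nj(j_0-j)b_jr^{n-2j}\geq0 .
\end{equation}
Since $n\geq2j_0$, it follows that $T_0''\geq0$ wherever $T_0'>0$. At a zero of $Y$ we have $T_0'>0$, so $Y'=nqE'-2T_0''<0$. Hence $Y$ has at most one zero, where it passes from positive to negative values.

By (\ref{Y}), $M'/r^n$ first increases and then decreases, although either stage may be absent. It therefore has at most two zeros. Its limit at infinity is $(n+1)a_0$. If $a_0\geq0$, it is positive at the maximum and during the decreasing stage, and it has at most one zero. We conclude that \emph{under (S) there are at most two horizons for $\Lambda\leq0$ and at most three for $\Lambda>0$}.

The last inequality in (\ref{adm}) is essential here, even in four-dimensional GR. In that theory $v=1-\Lambda r^2$, which for $\Lambda>0$ is positive and decreasing at small $r$. The construction of Sec.~\ref{sec:unb} would give arbitrarily many horizons for sources restricted only by $w>0$ and $w_u<0$.

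For $D\geq8$, cubic terms suffice to remove every bound. Consider, for $k=\pm1$ and small $\eta>0$,
\begin{equation}
h=a_0+\psi-k\psi^2+\tfrac13(1+\eta)\psi^3 .\label{cubic}
\end{equation}
Here $h_\psi=(1-k\psi)^2+\eta\psi^2>0$, so $J=\mathbb R$, and
\begin{equation}
T_0=r^{n-5}\left[(r^2-1)^2+\eta\right].\label{Tcubic}
\end{equation}
For $n\geq6$ this function has a nondegenerate maximum near $r^2=(n-5)/(n-1)$. At a slightly smaller radius $T_0'>0>T_0''$. The coupling $a_0$ shifts $v$ at that radius without changing $T_0$, so for $k=1$ it can be chosen to satisfy (\ref{critT}).

There are also examples with $\Lambda=0$ in every $D\geq8$. It suffices that $v$ have a positive nondegenerate local minimum in $I$, because (\ref{crit}) then holds just to its left. Let $p\geq3$ be the integer part of $n/2$, and take $h=\psi-\psi^{p-1}+a_p\psi^p$.
\begin{itemize}
\item For even $n$, $v=(n-1)r^{n-2}-3r^2+a_p$. A large $a_p$ makes the minimum positive and ensures $h_\psi>0$ on $[0,\infty)$.
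\item For odd $n$, $v=(n-1)r^{n-2}-4r^3+2a_pr$. Take $a_p$ slightly above the value at which $v$ has a double positive zero. Then add to $h$ a large positive multiple of $\psi^{p+1}$, which leaves $v$ unchanged and ensures $h_\psi>0$ on $[0,\infty)$.
\end{itemize}
In both cases (\ref{crit}) persists for small $\Lambda$ of either sign.

\subsubsection{$k=0$ and $k=-1$}

For $k=0$ we have $Y>0$, so $M'$ has at most one zero and $\mathcal N\leq2$ in every theory.

For $k=-1$ and $h$ at most quadratic, which covers all $D\leq6$, we have $rT_0'=(n-3)T_0+2r^{n-1}>0$ on $I$. Again $Y>0$ and $\mathcal N\leq2$.

For $k=-1$ and $n\geq5$, the function (\ref{Tcubic}) has a nondegenerate minimum near $r=1$. Just to its left $kT_0'>0>kT_0''$, and (\ref{critT}) holds for a suitable $a_0$ close to $1/3$. Thus in every $D\geq7$ there is a cubic theory (\ref{cubic}), with positive couplings and anti-de Sitter asymptotics, for which $\mathcal N=\infty$.

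\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Theories & Bound on $\mathcal N$ & $\mathcal N=\infty$ occurs in\\ \hline
$1$ & $D\leq7$, GB, or (S) & $2$ ($3$ if $\Lambda>0$) & every $D\geq8$\\ \hline
$0$ & all & $2$ & no $D$\\ \hline
$-1$ & $D\leq6$, or GB & $2$ & every $D\geq7$\\ \hline
\end{tabular}
\caption{Bounds valid for all admissible NED models, and the dimensions in which some Lovelock theory has no bound.}
\label{tab:I}
\end{table}

\subsection{Spherical black holes and branch points}\label{sec:class}

For $k=1$ and under (S) we can list all the black holes. By a black hole we mean a solution that reaches infinity and has a horizon $r_+$ with $f>0$ immediately outside.

By Sec.~\ref{sec:dim}, $M$ increases on at most one subinterval of $I$ and decreases elsewhere. If there is no such subinterval, there are no black holes. Otherwise let $(m_1,m_2)$ be its image under $M$, and let $m_*\geq m_1$ be the limit of $M$ as $r\to r_*$. For $\Lambda\leq0$ we have $m_2=\infty$.

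At a root of $M=m$ with $M'\geq0$, Eq.~(\ref{UM}) gives $U>0$, so the solution through it reaches infinity by (b). Black holes therefore exist exactly for $m_1<m<m_2$, and for $m=m_1<m_*$, where they are extreme. If $\Lambda>0$ then $M\to-\infty$, and there is one cosmological horizon outside $r_+$.

A nonextreme black hole has a further root $r_-<r_+$ exactly when $m<m_*$, but the solution might end at a branch point before reaching it. We claim that it reaches $r_-$ if and only if
\begin{equation}
y(r)<h(\psi_+)\quad\text{for all }r>0 ,\label{nobs}
\end{equation}
a condition that holds automatically if $\psi_+=\infty$.

Sufficiency follows from (a). For necessity, let $\psi_+<\infty$ and suppose that the solution reaches $r_-$. On $[r_*,r_-)$ we have $M>m$, so $y<h(r^{-2})\leq h(\psi_+)$. At $r_*$ we have $T_0=0$, $M'\leq0$ and $M>m$, so $U<0$ by (\ref{UM}). By (\ref{Uprime}), $y$ is then increasing on $(0,r_*]$, and (\ref{nobs}) follows. The same argument, with $r_-=r_+$, shows that extreme black holes always satisfy (\ref{nobs}).

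By (a), condition (\ref{nobs}) fails exactly when the black hole ends at $\psi_+$. Thus \emph{a black hole that ends at the upper branch point has no inner horizon}. The complete list is given in Table~\ref{tab:II}.

Two comparisons with Ref.~\cite{RG} are in order. First, when $r_*=0$ we have $m_*=\varepsilon$ in even $D$ and $m_*=\varepsilon+a_{(n+1)/2}$ in odd $D$. The special behavior found there for $D=5$ therefore recurs in every odd dimension. Second, for negative GB coupling all branch points are at $\psi_+$. The de Sitter solutions with a branch singularity then have at most two horizons. This corrects the statement in Ref.~\cite{RG} that, for $m<\varepsilon$, their horizon structure is like that for positive coupling, where three occur.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
Mass & Ends at $\psi_+$ & $\Lambda\leq0$ & $\Lambda>0$\\ \hline
$m_1<m<m_2$, $m\geq m_*$ & yes or no & 1 & 2\\ \hline
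$m_1<m<m_2$, $m<m_*$ & yes & 1 & 2\\ \hline
$m_1<m<m_2$, $m<m_*$ & no & 2 & 3\\ \hline
$m=m_1<m_*$ & never & 1(e) & 1(e)+1\\ \hline
\end{tabular}
\caption{Number of horizons of the spherical black holes in any theory satisfying (S). The label (e) marks an extreme horizon. No other mass gives a black hole.}
\label{tab:II}
\end{table}

\subsection{A particular theory}\label{sec:ex}

The Lagrangians of Sec.~\ref{sec:unb} were built from arbitrary smooth functions. We now show that models of a familiar type suffice. Take $D=8$, $k=1$ and
\begin{equation}
h=\psi-\psi^2+\psi^3 .\label{ex}
\end{equation}
Since $h_\psi\geq2/3$, every solution is defined for all $r>0$. With $z=r^2$ and $u=z^3$,
\begin{gather}
v=5z^2-3z+1\geq\frac{11}{20},\nonumber\\
v_u=\frac{10z-3}{3z^2},\qquad v_{uu}=\frac{2(3-5z)}{9z^5},
\end{gather}
so (\ref{crit}) holds for $0<z<3/10$.

The simplest sources give no sign of this. Neutral black holes have one horizon, because $v>0$. For the Maxwell field, $uM'=5z^5-3z^4+z^3-q^2/2$ has the positive $z$ derivative $z^2(25z^2-12z+3)$, so there are at most two horizons.

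The Born-Infeld model $\varphi=1-\sqrt{1-X}$ has $w=\sqrt{u^2+q^2}-u$. For $q=9/10$, $M'$ is positive at $z=0$, negative at $z=3/10$ and positive at large $z$. It therefore gives three horizons for a range of masses.

We next prove that \emph{for every $\ell$ there is a polynomial}
\begin{equation}
\varphi=\tfrac12X+\alpha_2X^2+\dots+\alpha_KX^K,\qquad\alpha_i>0,\label{EHpoly}
\end{equation}
\emph{for which the theory (\ref{ex}) has an asymptotically flat black hole with at least $\ell$ horizons}.

Set $q=1$. Let $\varphi_0$ be the Lagrangian that would give $w=v$ at small $z$, and let $H_0=v/u$ be its Legendre transform. By (\ref{wE}) and $\varphi_0=-v_u$, it is given parametrically by
\begin{equation}
E=1-2z+\frac53z^2,\qquad\varphi_0=\frac1{z^2}-\frac{10}{3z}.
\end{equation}
Since $1-X=4z[1-\frac{11}6z+O(z^2)]$, the function $\varphi_0(X)$ is meromorphic at $X=1$, with principal part $16(1-X)^{-2}-28(1-X)^{-1}$. The function
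\begin{equation}
\varphi_1=\frac{4X(1+3X)}{(1-X)^2}=\sum_{i\geq1}(16i-12)X^i
\end{equation}
has the same principal part.

Let $\mathcal C$ be the set of functions obtained by adding to $\varphi_1$ a polynomial without constant term, in such a way that the coefficients of $X,X^2,\dots$ all remain positive. For each member of $\mathcal C$ these coefficients have a positive lower bound. Each member is admissible with $E_m=1$, has finite energy, and satisfies
\begin{equation}
H(\Pi)=\max_{0\leq E<1}\left[\Pi E-\varphi(E^2)\right].\label{leg}
\end{equation}
The construction has three steps.

(i) Suppose that $\varphi\in\mathcal C$ and $\varphi-\varphi_0=\beta(1-X)^i+O((1-X)^{i+1})$, with $i\geq0$. Subtracting
\begin{equation}
\beta(1-X)^i\,\frac{X+X^2+\dots+X^s}{s}
\end{equation}
removes the leading term. It changes each Taylor coefficient by at most $2^i|\beta|/s$, so for large $s$ we remain in $\mathcal C$. Starting from $\varphi_1$, we obtain in this way a $\varphi\in\mathcal C$ with $\varphi-\varphi_0=O((1-X)^{\ell+1})$.

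(ii) We now create sign changes one at a time, as in Bautin's construction of limit cycles \cite{Bautin}. Add successively the terms $\eta_iX(1-X)^i$ for $i=\ell,\ell-1,\dots,0$, with alternating signs. After the term $i$ has been added, $\varphi-\varphi_0$ has the sign of $\eta_i$ just below $X=1$. At large $\Pi$ the fields $E$ and $E_0$ of the two models are close to $1$, and the maximum property of the Legendre transform gives
\begin{equation}
(\varphi-\varphi_0)(E^2)\leq H_0-H\leq(\varphi-\varphi_0)(E_0^2).
\end{equation}
Thus $M'=u(H_0-H)$ has the sign of $\eta_i$ near the center. So does $M(r_i)-M(0)$ at some radius $r_i$ smaller than those already chosen.

By (\ref{leg}), the added term changes $H$ by at most $|\eta_i|$, and hence $M(r)-M(0)$ by at most $|\eta_i|r^7/7$. A small enough $|\eta_i|$ therefore preserves the earlier signs and keeps $\varphi$ in $\mathcal C$. At the end there are radii $r_0<\dots<r_\ell$ at which $M$ lies alternately above and below a common value.

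(iii) Truncate the Taylor series of $\varphi$ at order $K$. The series and its derivative converge uniformly on compact subsets of $[0,1)$. The Legendre transforms therefore converge uniformly for bounded $\Pi$, and so the differences $M(r_i)-M(r_j)$ converge. For large $K$ there is still an $m$ such that $M-m$ alternates in sign at the $r_i$. This gives at least $\ell$ horizons. Rescaling the gauge field and the charge brings $\varphi$ to the form (\ref{EHpoly}) without changing $w$, which completes the proof.

For $K\geq4$ these solutions have finite energy, since $w<qE\sim r^{-6/(2K-1)}$ at the center. They have $0<p_\perp\leq\rho$, so by (\ref{stress}) the dominant and strong energy conditions hold everywhere. The squared tangential velocities of light are $1$ and $\varphi_X/(\varphi_X+2X\varphi_{XX})\leq1$ \cite{Novello}. Light propagation is thus causal on these backgrounds, although we make no such claim for strong magnetic ones.

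The Wald entropy of a horizon \cite{JM} is proportional to $\int_0^rT_0\,dr$, which is positive. The curvature hypothesis of Ref.~\cite{YY} therefore cannot be replaced by the strong and dominant energy conditions.

\section{Inner horizons and tensor perturbations}\label{sec:V}

We finally consider arbitrary couplings, with $D\geq5$, and ask what distinguishes the solutions with several inner horizons. Define
\begin{equation}
T(r)=r^{n-1}h_\psi(\psi(r))>0 ,
\end{equation}
which agrees with $T_0$ on the horizons.

For a tensor perturbation $\delta g_{ij}=r^2\phi(r)e^{i\Omega t}\mathbb T_{ij}$ of (\ref{metric}), the vanishing of the linearized Lovelock tensor reads \cite{TS,Tak}
\begin{equation}
-\frac f{r^2}\left(r^2fT'\phi'\right)'+\frac{(\lambda+2k)fT''}{(n-2)r}\,\phi=\Omega^2T'\phi .
\end{equation}
Here $-\lambda$ is the eigenvalue of the Laplacian on the transverse traceless harmonic $\mathbb T_{ij}$. Such a perturbation changes neither $X$ nor the mixed components of the NED stress tensor, so the equation holds for all our models. At large $\lambda$ the squared tangential velocity of these modes is
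\begin{equation}
c_T^2=\frac{rT''}{(n-2)T'} .
\end{equation}
A negative value is a gradient instability, and signals an ill-posed evolution \cite{RTW}. Gannouji \emph{et al.} \cite{Gannouji} have recently related the loss of hyperbolicity outside Lovelock black holes to ghosts, positive heat capacity and degenerate horizons. Here we relate the sign of $c_T^2$ to the number of horizons.

Differentiating (\ref{sol}) gives $r^3T\psi'=-U$, and hence
\begin{equation}
r^3T\left(f/r^2\right)'=W\equiv U-2kT .\label{W}
\end{equation}
By (\ref{Uprime}),
\begin{equation}
W'=nqE-2kT',\qquad W''=nqE'-2kT''.\label{Wd}
\end{equation}
Let $r_+$ be a horizon with $f>0$ immediately outside. Suppose that $f$ has at least three zeros in $[r_1,r_+]$, counted with multiplicity. We claim that
\begin{equation}
kT'>0>kT''\quad\text{somewhere in }[r_1,r_+].\label{inst}
\end{equation}

Assume the contrary. At any zero of $W'$ in this interval, Eq.~(\ref{Wd}) gives $kT'>0$. Then $kT''\geq0$, and so $W''<0$. Thus $W'$ has at most one zero in $[r_1,r_+]$, and it is negative from that zero up to slightly beyond $r_+$.

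By (\ref{W}) and Rolle's theorem, $W$ has two zeros $s_1\leq s_2$ in $[r_1,r_+]$, counted with multiplicity, and $W'$ vanishes in $[s_1,s_2]$. It follows that $W<0$ from $s_2$ up to slightly beyond $r_+$. Then $f/r^2$ decreases from zero just outside $r_+$, which contradicts $f>0$. This proves (\ref{inst}).

Consequently, \emph{in any Lovelock theory coupled to an admissible NED, a black hole with two or more inner horizons has $c_T^2<0$ in a shell between its innermost horizon and its event horizon}. The same holds for an extreme black hole with any inner horizon. This applies in particular to the solutions of Sec.~\ref{sec:ex} with three or more horizons.

\section{Conclusions}

We have found the exact range of Lovelock theories in which horizons can be counted without specifying the electromagnetic Lagrangian. Admissibility makes $r^n\rho$ a positive, decreasing and convex function of the area, and it imposes nothing else locally. If the gravitational function $v$ has these three properties at some radius, the number of horizons is unbounded. Otherwise it is at most $N+2$.

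For spherical horizons the counts found for GB gravity hold in all Lovelock theories up to seven dimensions. In eight dimensions they already fail for the Born-Infeld model, and polynomial Lagrangians with positive coefficients exceed every bound. In all dimensions, requiring $c_T^2\geq0$ inside the black hole restores the bound of one inner horizon.

The criterion (\ref{crit}) and the count (\ref{count}) use only Eq.~(\ref{eom}), and not the polynomial form of $h$. They therefore apply also to the quasi-topological theories used to build regular black holes \cite{BCH}. Our analysis is limited to static electric solutions with maximally symmetric horizons on the GR branch. Whether the relation between inner horizons and $c_T^2$ extends to matter with $\rho+p_r\neq0$ remains open.

\end{document}
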